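\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\def\K{{\mathbb{K}}}
\def\Q{{\mathbb{Q}}}
\def\A{{\mathcal{A}}}
\def\PP{{\mathcal{P}}}
\def\KK{{\mathcal{K}}}
\def\m{{\mathfrak{m}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title[The complexity of projective dimensions]{The complexity of projective dimensions of hyperplane arrangements}
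\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how hard it is to find the projective dimension of the logarithmic derivation module of a hyperplane arrangement. For an arbitrary arrangement, having projective dimension at most $k$ is equivalent to one numerical equality on a linear section of dimension $k+3$. Hence it is decidable in polynomial time for each fixed $k$, whatever the rank. When $k$ is part of the input the problem is PSPACE-complete, and it is PSPACE-hard for graphic arrangements over every field. Under the exponential time hypothesis, the exponent in our running time is optimal up to a logarithmic factor. We also show that the case left undetermined by Abe's addition theorem is already PSPACE-hard, and that local freeness is coNP-complete.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and background}

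Fix a field $\K$. Put $V=\K^\ell$ and let $S$ be its coordinate ring. We consider a central \textbf{arrangement} $\A$ of $n\ge 1$ hyperplanes $H=\ker\alpha_H$ in $V$, with intersection lattice $L(\A)$. Identifying polynomial vector fields with elements of $S\otimes V$, its \textbf{logarithmic derivation module} is
$$
D(\A):=\{\theta\in S\otimes V\mid \theta(\alpha_H)\in S\alpha_H\ \mbox{for all}\ H\in\A\},
$$
graded by the degree of the coefficients. We write $\pd\A:=\pd_S D(\A)$, so that $\A$ is \textbf{free} exactly when $\pd \A=0$.

Terao conjectured that, over a fixed field, freeness depends only on $L(\A)$. This holds for at most twenty complex lines \cite{AS}, and Tsujie \cite{Ts} has disproved it over $\mathbb{F}_{121}$. Abe \cite{A} proposed to study all values of $\pd\A$ together. He extended the addition-deletion theorem, the division theorem and Yoshinaga's criterion to this invariant, and he defined inductive classes on which it can be read off from $L(\A)$. These theorems need hypotheses on the localizations of $\A$, and in some cases they give only an inequality.

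Exact results have since been found for particular families, see for example \cite{AF}. The case of the \textbf{graphic arrangement} $\A_G=\{x_u=x_v\mid uv \mbox{ is an edge of }G\}$ is suggestive. It is free if and only if $G$ is chordal (see \cite{ER}), and $\pd\A_G\le1$ if and only if $G$ is weakly chordal \cite{AKMM}. Both conditions are easy to test. So we are led to the following question.

\begin{problem}\label{question}
Is there an efficient rule, combinatorial or not, which determines $\pd\A$ for every arrangement?
\end{problem}

The aim of this article is to answer it. An arrangement is given by its matrix of coefficients, written out in binary, and $s$ denotes the length of this input. In particular $n,\ell\le s$. The dimension $\ell$ is not fixed.

\begin{theorem}[Complexity of projective dimensions]\label{main}
Let $\K$ be $\Q$ or a fixed finite field.
\begin{itemize}
\item[(1)] Whether $\pd\A\le k$ can be decided in deterministic time $s^{O(k+1)}$. If it holds, then all graded Betti numbers of $D(\A)$ can be computed within the same bound.
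\item[(2)] Deciding whether $\pd\A\le k$, with $k$ part of the input, is PSPACE-complete.
\item[(3)] Unless the exponential time hypothesis fails, no algorithm decides whether $\pd\A\le k$ in time $f(k)\,s^{o(k/\log k)}$, for any function $f$.
\end{itemize}
The lower bounds in (2) and (3) hold over every field. They hold already for the graphic arrangements of graphs whose vertex set is the union of two cliques.
\end{theorem}

Thus each level $\pd\A\le k$ is tractable for all arrangements, but Problem \ref{question} has a positive answer if and only if $\mathrm{P}=\mathrm{PSPACE}$. This difficulty has nothing to do with moduli, since graphic arrangements have none. We do not settle Terao's conjecture in characteristic zero, and our results do not decide it in either direction.

\subsection{A numerical criterion for projective dimensions}

The upper bounds come from a Yoshinaga-type criterion which needs no assumption on $\A$.

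\begin{define}\label{defC}
Let $W\subset V$ be a linear subspace with coordinate ring $S_W$. Consider the graded map
\begin{align*}
\Phi_W:(S_W\otimes V)\oplus\bigoplus_{H\in\A}S_W[-1]&\longrightarrow\bigoplus_{H\in\A}S_We_H,\\
(\theta,(g_H))&\longmapsto\sum_{H\in\A}\bigl(\theta(\alpha_H)-g_H\,\alpha_H|_W\bigr)e_H,
\end{align*}
and put $D_W:=\ker\Phi_W$ and $C_W=C_W(\A):=\coker\Phi_W$. We call $W$ \textbf{transversal} if
$$
\dim(X+W)=\min\{\ell,\ \dim X+\dim W\}\quad\mbox{for all }X\in L(\A).
$$
\end{define}

Note that $D_V\simeq D(\A)$. For smaller $W$, the module $D_W$ is in general not the logarithmic module of the arrangement cut out on $W$, because its vector fields take values in all of $V$.

\begin{theorem}[Section theorem]\label{section}
Let $W$ be transversal of dimension $w\ge2$.
\begin{itemize}
\item[(1)] $\pd_{S_W}D_W=\min\{\pd\A,\ w-2\}$.
\item[(2)] If $\pd\A\le w-2$, then $D_W$ and $D(\A)$ have the same graded Betti numbers.
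\item[(3)] Let $w=k+3$ with $k\ge0$, and let $W'\subset W$ be transversal of dimension $k+2$. Then
\begin{equation}\label{crit}
\sum_{j=0}^n\dim_\K(C_{W'})_j\ \ge\ \dim_\K(C_W)_n,
\end{equation}
and equality holds if and only if $\pd\A\le k$.
\end{itemize}
\end{theorem}

\begin{example}
Take $\ell=3$, $k=0$ and $W=V$. For $xyz(x+y+z)=0$, both $C_W$ and $C_{W'}$ are $\K$ in degree zero. So (\ref{crit}) reads $1>0$, and the arrangement is not free. For the braid arrangement of type $A_3$, the Hilbert function of $C_{W'}$ is $3,1,0,\ldots$ and that of $C_W$ is $3,4,4,\ldots$. Here equality holds.
\end{example}

The principle behind Theorem \ref{section}, that depth can be tested on general linear sections, is classical. For $k=0$ it underlies the splitting criteria in \cite{Y1}, \cite{BR} and \cite{Y2}, and we claim no novelty for that case. What the algorithm needs in addition is an explicit genericity condition and a degree bound independent of $\ell$. The degree bound comes from the approximation method of Derksen and Sidman \cite{DS}.

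\subsection{Limits of the addition-deletion method}

Let $H\in\A$, let $\A':=\A\setminus\{H\}$, and let $\A^H$ be the restriction. Reduction modulo $\alpha_H$ gives the \textbf{Euler restriction} $\rho^H:D(\A)\to D(\A^H)$. Abe's addition theorem \cite[Theorem 1.5]{A} has hypotheses which make $\rho^H$ surjective. It then determines $\pd\A$ whenever $\pd\A'\ne\pd\A^H$. If both are equal to $k$, it gives $\pd\A\le k+1$. This remaining case carries the full difficulty of the problem.

\begin{theorem}[Hardness of one addition]\label{step}
Over every field, the following problem is PSPACE-hard. We are given a graphic arrangement $\A$, a hyperplane $H\in\A$ and an integer $k$, with the promise that $\rho^H$ is surjective and that
$$
\pd\A'=\pd\A^H=k,\qquad \pd\A\in\{k,k+1\}.
$$
Decide whether $\pd\A=k$.
\end{theorem}

One may hope that a short derivation of the value of $\pd\A$ always exists, even if it is hard to find. By Theorem \ref{main} (2), this is unlikely for any system of rules.

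\begin{cor}\label{cert}
Suppose that there is a sound proof system, checkable in polynomial time, in which every true statement of the form $\pd\A_G=k$ has a proof of polynomial length. Then $\mathrm{NP}=\mathrm{PSPACE}$.
\end{cor}

Local hypotheses can also be harder to check than the conclusions they are used for. An essential arrangement is \textbf{locally free} if $\A_X:=\{H\in\A\mid X\subset H\}$ is free for all $0\ne X\in L(\A)$. This condition, along one hyperplane, is assumed in \cite{Y1} and in \cite[Theorem 5.1]{A}.

\begin{theorem}\label{local}
Deciding whether an essential arrangement over $\Q$ is locally free is coNP-complete. This remains true when the arrangement is obtained from a free one by adding one hyperplane.
\end{theorem}

Our lower bounds pass through edge ideals, and they draw on the following earlier ideas. M\"{u}hlherr \cite{Mu} described derivations of graphic arrangements by means of vertex separators. Woodroofe \cite{W} showed that the regularity of edge ideals is NP-hard to compute. The graphs in Lemma \ref{gadget} extend the realization of suspensions as independence complexes of bipartite graphs (see \cite{NR}). Encoding a linear system of exponential size in the homology of a flag complex is due to Crichigno and Kohler \cite{CK}, and Rudolph \cite{R} proved a PSPACE-completeness theorem for that homology. A projective dimension is a maximum over all induced subcomplexes and all degrees, so we give our own reduction, which controls them all.

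In \S2 we state the results that we quote. Theorem \ref{section} and the upper bounds are proved in \S3, and the lower bounds in \S4. Theorems \ref{step} and \ref{local} are proved in \S5, and \S6 lists some open problems.

\section{Preliminaries}

Modules over a polynomial ring are finitely generated and graded, and $\m$ is the homogeneous maximal ideal. A linear form $y$ is \textbf{almost regular} on $M$ if $(0:_My)$ has finite length. Over an infinite field a general linear form has this property. The next lemma is standard.

\begin{lemma}\label{depth}
Let $y$ be almost regular on $M\neq0$.
\begin{itemize}
\item[(1)] Multiplication by $y$ is injective on $M/H^0_\m(M)$. In particular it is injective on $M$ if $\depth M>0$.
\item[(2)] If $\depth M=0$, then $\depth M/yM=0$.
\item[(3)] $\reg M=\max\{\reg H^0_\m(M),\ \reg M/yM\}$.
\end{itemize}
\end{lemma}

\noindent
\textbf{Proof}. Put $N=H^0_\m(M)$. If $yf\in N$, then $\m^af\subset(0:_My)$ for some $a$, so $f\in N$. This proves (1). It follows that $N/yN$ embeds in $M/yM$, and Nakayama's lemma gives (2). For (3) see \cite[Proposition 20.20]{E}. \owari

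We index simplicial homology by the cardinality of faces. Let $\KK$ be a simplicial complex, or the difference of a complex and a subcomplex. Then $H_d(\KK)$ denotes the homology over $\K$ of the chain complex whose basis in degree $d$ consists of the $d$-element members of $\KK$. For a simplicial complex this is $\widetilde H_{d-1}(\KK;\K)$. Put
$$
h(\KK):=\max\{d\mid H_d(\KK)\ne0\},
$$
with the value $-\infty$ if all homology vanishes. This happens for a cone and for the family with no members.

For a graph $B$, let $\Ind B$ be its complex of independent sets, and let $B[Y]$ be the subgraph induced on a set $Y$ of vertices. Define
$$
\reg B:=\max_Y h(\Ind B[Y]).
$$
By Hochster's formula \cite{H}, this is the regularity of the quotient by the edge ideal. Terai's duality \cite{Te} then gives the following.

\begin{theorem}[\cite{H}, \cite{Te}]\label{terai}
Let $B$ be a graph with at least one edge. In a polynomial ring with one variable $y_v$ for each vertex, let $J(B)$ be the intersection of the ideals $(y_a,y_b)$ over all edges $ab$. Then $J(B)$, as a module, has projective dimension $\reg B$.
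\end{theorem}

We use three results from complexity theory. The \textbf{solution graph} of a Boolean formula has the satisfying assignments as vertices, and two of them are adjacent if they differ in exactly one variable.

\begin{theorem}[\cite{GKMP}]\label{conn}
Deciding whether the solution graph of a formula in $3$-conjunctive normal form has more than one connected component is PSPACE-complete.
\end{theorem}

The \textbf{exponential time hypothesis} says that $3$-SAT in $\nu$ variables cannot be solved in time $2^{o(\nu)}$. An instance of \textbf{partitioned subgraph isomorphism} consists of a graph $\Gamma$ on $\{1,\ldots,N\}$ and a graph with vertex set $X_1\sqcup\cdots\sqcup X_N$. A solution is a choice of $x_i\in X_i$ such that $x_ix_j$ is an edge for every edge $ij$ of $\Gamma$.

\begin{theorem}[\cite{Ma}]\label{marx}
Unless the exponential time hypothesis fails, there is no function $f$ for which partitioned subgraph isomorphism can be solved in time $f(\Gamma)\,s^{o(m/\log m)}$. Here $m$ is the number of edges of $\Gamma$ and $s$ is the size of the instance.
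\end{theorem}

\begin{theorem}[\cite{Mul}, see also \cite{BCP}]\label{rank}
The rank of a matrix over $\Q$, or over a fixed finite field, can be computed in work space polylogarithmic in the length of the input.
\end{theorem}

\section{Proofs of the section theorem and the upper bounds}

Projective dimensions, Betti numbers, Hilbert functions and transversality are unchanged by extending $\K$. We use this freely. Note also that $C_W=C_V\otimes_SS_W$ for every $W$. We begin by constructing transversal subspaces.

\begin{lemma}\label{extend}
Let $W$ be transversal of dimension $i<\ell$. Suppose that $v\in V$ lies outside $W$ and outside each of the proper subspaces $Y+W$, where $Y\in L(\A)$ has codimension $i+1$. Then $W+\K v$ is transversal.
\end{lemma}

\noindent
\textbf{Proof}. Let $X\in L(\A)$. If $X+W=V$, there is nothing to check. Otherwise $\dim(X+W)=\dim X+i<\ell$. Then $X$ is contained in some $Y\in L(\A)$ of codimension $i+1$. So $v\notin X+W$, and adding $v$ raises the dimension by one. \owari

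\begin{lemma}\label{almost}
Let $W'=\{y=0\}$ be a hyperplane of a subspace $W$. If $W'$ is transversal, then $y$ is almost regular on $C_W$.
\end{lemma}

\noindent
\textbf{Proof}. We may assume that $\K$ is algebraically closed. It suffices to show that $y$ is injective on the stalk of $C_W$ at each point $0\ne x\in W'$. Let $X$ be the intersection of the hyperplanes of $\A$ through $x$. If $x\notin H$, then $e_H$ is killed by $\alpha_H$, which is a unit at $x$. Hence $C_W(\A)$ and $C_W(\A_X)$ have the same stalk at $x$.

The matrix presenting $C_W(\A_X)$ is defined over the coordinate ring $R$ of $V/X$. Thus $C_W(\A_X)=M\otimes_RS_W$ for an $R$-module $M$. Since $X\cap W'\ne0$, transversality gives $X+W'=V$. So $S_{W'}$ is a polynomial ring over $R$, and in particular it is flat. Therefore
$$
0\to S_W\stackrel{y}{\to}S_W\to S_{W'}\to0
$$
remains exact after tensoring with $M$ over $R$. \owari

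The following degree bound is proved by the argument of \cite{DS}.

\begin{lemma}\label{regularity}
For every subspace $W\subset V$, we have $\reg C_W(\A)\le n-1$.
\end{lemma}

\noindent
\textbf{Proof}. We may assume that $\K$ is infinite. We use induction on $n$, and for fixed $n$ on $\dim W$. Write $C=C_W(\A)$. If $n=1$ then $C=0$, and if $W=0$ then $C$ lies in degree zero. Suppose that the forms $\alpha_H|_W$ have a nonzero common kernel, with complement $W_0$ in $W$. Then $C$ is a polynomial extension of $C_{W_0}(\A)$, and we are done by induction. So assume that these forms generate $\m$.

Let $y$ be a nonzero linear form which is almost regular on $C$. By induction $\reg C/yC\le n-1$. In view of Lemma \ref{depth} (3), it remains to show that $H^0_\m(C)_j=0$ for $j\ge n$.

For each $H$ we have $C/S_We_H=C_W(\A\setminus\{H\})$, which has regularity at most $n-2$. So an element of $H^0_\m(C)$ of degree at least $n-1$ lies in $S_We_H$, and is killed by $\alpha_H$. As this holds for every $H$, such an element is killed by $\m$.

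Now let $f\in H^0_\m(C)_j$ with $j\ge n$. Its image in $C/yC$ is zero, so $f=yg$ with $\deg g\ge n-1$. Lemma \ref{depth} (1) shows that $g\in H^0_\m(C)$. Hence $f=yg=0$. \owari

\noindent
\textbf{Proof of Theorem \ref{section}}. If $C_V=0$, then $\Phi_V$ is a split surjection and all assertions are clear. So let $C_V\ne0$. Then no $C_W$ vanishes, by Nakayama's lemma. Since $D_W$ is a second syzygy of $C_W$,
\begin{equation}\label{syz}
\pd_{S_W}D_W=\max\{\pd_{S_W}C_W-2,\ 0\}.
\end{equation}
We may assume that $\K$ is infinite. By Lemma \ref{extend} there is a flag of transversal subspaces $W=W_w\subset\cdots\subset W_\ell=V$ with $\dim W_i=i$. By Lemma \ref{almost}, the equation $y_i$ of $W_{i-1}$ in $W_i$ is almost regular on $C_{W_i}$.

(1) We take each projective dimension over the corresponding coordinate ring. If $C_{W_i}$ has positive depth, then $y_i$ is regular on it, and $\pd C_{W_{i-1}}=\pd C_{W_i}\le i-1$. If it has depth zero, then so does $C_{W_{i-1}}$ by Lemma \ref{depth} (2). The two projective dimensions are then $i$ and $i-1$. In both cases $\pd C_{W_{i-1}}=\min\{\pd C_{W_i},i-1\}$. Hence
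\begin{equation}\label{min}
\pd C_{W_i}=\min\{\pd C_V,\ i\}\qquad(w\le i\le\ell),
\end{equation}
and (1) follows from (\ref{syz}).

(2) Here $\pd C_V\le w$. By (\ref{min}), $C_{W_i}$ has positive depth for $i>w$, so $y_\ell,\ldots,y_{w+1}$ is a regular sequence on $C_V$. Splice $\Phi_V$ with a minimal free resolution of $D(\A)$. The resulting resolution of $C_V$ stays acyclic after tensoring with $S_W$. So the minimal resolution of $D(\A)$ restricts to a minimal resolution of $D_W$.

(3) Let $y$ define $W'$ in $W$, and put $N=(0:_{C_W}y)$. Sum the dimensions in the exact sequences
$$
0\to N_{j-1}\to(C_W)_{j-1}\stackrel{y}{\to}(C_W)_j\to(C_{W'})_j\to0
$$
for $0\le j\le n$. This shows that the left side of (\ref{crit}) exceeds the right side by $\sum_{j\le n-1}\dim N_j$. By Lemmas \ref{almost} and \ref{regularity}, $N$ has finite length and lies in degrees at most $n-1$. So equality holds if and only if $N=0$, that is, if and only if $\depth C_W>0$. By (\ref{min}) this means $\pd C_V\le k+2$, and by (\ref{syz}) it means $\pd\A\le k$. \owari

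\noindent
\textbf{Proof of the upper bounds in Theorem \ref{main}}. The case $\ell\le2$ is trivial, so let $\ell\ge3$. Since $\pd\A\le\ell-2$ by (\ref{syz}), we may assume $k\le\ell-2$. If $k=\ell-2$, no test is needed.

Put $w=\min\{k+3,\ell\}$. Starting from $0$, we build a transversal flag up to dimension $w$ by Lemma \ref{extend}. Each step has to avoid at most $M:=1+\min\{n^w,2^n\}$ proper subspaces, which are found by running through the subsets of $\A$ of the relevant size. A proper subspace contains at most $\ell-1$ of the vectors $(1,\tau,\ldots,\tau^{\ell-1})$. So it is enough to try $\ell M$ values of $\tau$. Over $\Q$ we try $1,\ldots,\ell M$. Over a finite field we pass to the smallest extension with at least $\ell M$ elements, found by exhaustive search. The construction takes time $s^{O(k+1)}$ and space polynomial in $s$.

For (1), each term of (\ref{crit}) is the corank of a graded piece of $\Phi_W$ or $\Phi_{W'}$. In monomial bases these are matrices of size $s^{O(k+1)}$, and Gaussian elimination decides whether $\pd\A\le k$. Suppose that it does hold, and let $U$ be the member of the flag of dimension $k+2$. By Theorem \ref{section} (2), we only need the Betti numbers of $D_U$. Lemma \ref{regularity} gives $\reg D_U\le n+1$, so they occur in degrees at most $n+k+1$. They are the dimensions of the Koszul homology of $D_U$ in these degrees. This is again linear algebra of size $s^{O(k+1)}$.

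For membership in PSPACE, note that there are at most $2^{n+\ell}$ monomials of degree at most $n$ in $w$ variables. So the matrices in (\ref{crit}) have size $2^{O(s)}$, and each entry can be computed in polynomial space. A rank over the extension field reduces to a rank over $\K$ by restriction of scalars. Run the algorithm of Theorem \ref{rank}, and recompute each entry whenever it is read. The total space is polynomial in $s$. \owari

\section{Proof of the lower bounds in Theorem \ref{main}}

We first express the projective dimension of certain graphic arrangements as a regularity.

\begin{prop}\label{cliques}
Let the vertex set of $G$ be the union of two cliques $L$ and $R$, not necessarily disjoint. Let $B$ be the bipartite graph formed by the edges between $L\setminus R$ and $R\setminus L$. If $B$ has an edge, then
$$
\pd\A_G=\reg B-1.
$$
\end{prop}

\noindent
\textbf{Proof}. Let $S=\K[x_v\mid v\in L\cup R]$ and $T=S[t]$. Put $y_v=t-x_v$ and $y_I=\prod_{v\in I}y_v$. The $y_v$ together with $t$ form a coordinate system for $T$.

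The evaluation map $T\to S^L$, $f\mapsto(f(x_v))_v$, has kernel $(y_L)$. Its image consists of the tuples $(f_v)$ with $x_u-x_v$ dividing $f_u-f_v$ for all $u,v$. Indeed, suppose that $f$ interpolates such a tuple on $L\setminus\{v\}$. Then $f_v-f(x_v)$ is divisible by every $x_v-x_u$, and hence by their product. So we can correct $f$ by a multiple of $y_{L\setminus\{v\}}$. The same holds for $R$.

Thus every $\theta\in D(\A_G)$ comes from a pair $(f,g)\in T^2$ through
$$
\theta(x_v)=f(x_v)\ \ (v\in L),\qquad\theta(x_v)=g(x_v)\ \ (v\in R).
$$
For an arbitrary pair, the two formulas agree at $v\in L\cap R$ exactly when $f-g\in(y_v)$. Tangency to the hyperplane of an edge $ab$ of $B$ means that $f-g\in(y_a,y_b)$. So the pairs which give elements of $D(\A_G)$ form the module
\begin{equation}\label{pairs}
P=\{(f,g)\in T^2\mid f-g\in y_{L\cap R}\,J(B)\},
\end{equation}
which is isomorphic to $T\oplus J(B)$ up to a degree shift.

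Let $t$ act on $D(\A_G)$ by multiplying the coefficient of $\partial_{x_v}$ by $x_v$. We obtain an exact sequence of graded $T$-modules
$$
0\to Ty_L\oplus Ty_R\to P\to D(\A_G)\to0.
$$
Hence $\mathrm{Ext}^i_T(D(\A_G),T)\simeq\mathrm{Ext}^i_T(J(B),T)$ for $i\ge2$. Since $D(\A_G)$ is finite over $S$, its depths over $S$ and over $T$ agree. So $\pd_TD(\A_G)=\pd\A_G+1\ge1$. Also $\pd_TJ(B)=\reg B\ge1$ by Theorem \ref{terai}. The isomorphisms show that these two numbers are equal. \owari

Next we build bipartite graphs with prescribed homology. Let $E$ be a finite set. A \textbf{list} $\PP$ is a family of subsets of $E$. It defines the simplicial complex
$$
\Delta(\PP):=\{\sigma\subset E\mid\sigma\cap P=\emptyset\ \mbox{for some}\ P\in\PP\}.
$$
Given nonempty lists $\PP_1,\ldots,\PP_m$, let $B$ be the bipartite graph with sides
$$
E\sqcup\{z_1,\ldots,z_m\}\quad\mbox{and}\quad\{(j,P)\mid1\le j\le m,\ P\in\PP_j\},
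$$
in which $(j,P)$ is adjacent to $z_j$ and to the elements of $P$. Let $G$ be obtained from $B$ by making each side a clique. We call $B$ and $G$ the \textbf{graphs of the lists}.

A \textbf{selection} consists of a subset $I\subset\{1,\ldots,m\}$, a subset $U\subset E$, and sublists $\PP'_j\subset\PP_j$ for $j\in I$, which may be empty. Its complex is
$$
\{\sigma\subset U\mid\sigma\in\Delta(\PP_j')\ \mbox{for all}\ j\in I\}.
$$
Its \textbf{value} is $|I|$ plus the invariant $h$ of this complex.

\begin{lemma}\label{gadget}
Every selection with $I=\{1,\ldots,m\}$ has value at most $\reg B$. Some selection has value at least $\reg B$.
\end{lemma}

\noindent
\textbf{Proof}. A set $Y$ of vertices of $B$ is described by
$$
U=Y\cap E,\qquad J=\{j\mid z_j\in Y\},\qquad\PP_j'=\{P\mid(j,P)\in Y\}.
$$
For disjoint index sets $I$ and $I'$, let $\KK(I,I')$ be the family of all $\sigma\subset U$ which lie in $\Delta(\PP'_j)$ for every $j\in I$ and for no $j\in I'$. Write $J^c$ for the complement of $J$. We claim that
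\begin{equation}\label{shift}
H_{d+|J|}(\Ind B[Y])\simeq H_d(\KK(J,J^c)).
\end{equation}

The chains of $\Ind B[Y]$ form a double complex. One differential deletes elements of $U$, and the other deletes the remaining vertices. For the second differential, the complex is a direct sum over all $\sigma\subset U$. The summand of $\sigma$ is the tensor product of the chain complexes of complexes $\Gamma_j(\sigma)$, $1\le j\le m$. Here $\Gamma_j(\sigma)$ is the full simplex on the set of those $P\in\PP_j'$ which are disjoint from $\sigma$, together with the isolated vertex $z_j$ if $j\in J$. There are two cases.
\begin{itemize}
\item Let $j\in J$. If $\sigma\in\Delta(\PP_j')$, the homology of $\Gamma_j(\sigma)$ is $\K$ in degree one. It is generated by the class of $z_j-(j,P)$, which does not depend on $P$. Otherwise the homology is zero.
\item Let $j\notin J$. If $\sigma\notin\Delta(\PP_j')$, the homology is $\K$ in degree zero, generated by the empty face. Otherwise it is zero.
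\end{itemize}
So the homology for the second differential lies in the single degree $|J|$, and it has one generator for each $\sigma\in\KK(J,J^c)$. The inclusions $\Gamma_j(\sigma)\subset\Gamma_j(\sigma\setminus\{e\})$ send generator to generator whenever both homologies are nonzero. Hence the first differential induces the boundary map of $\KK(J,J^c)$. This proves (\ref{shift}). The case $J^c=\emptyset$ gives the first assertion.

For $j\in I'$, the family $\KK(I\cup\{j\},I'\setminus\{j\})$ spans a subcomplex of the chain complex of $\KK(I,I'\setminus\{j\})$, and the quotient is that of $\KK(I,I')$. The long exact sequence gives
$$
h(\KK(I,I'))\le\max\bigl\{h(\KK(I,I'\setminus\{j\})),\ 1+h(\KK(I\cup\{j\},I'\setminus\{j\}))\bigr\}.
$$
Applying this repeatedly to (\ref{shift}), we find that $h(\Ind B[Y])\le|I|+h(\KK(I,\emptyset))$ for some $I\supset J$. The right side is the value of a selection. \owari

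The main step is the following reduction.

\begin{prop}\label{reduction}
From a formula $\varphi$ in $3$-conjunctive normal form one can construct, in polynomial time, a bipartite graph $B$ with at least one edge and an integer $r$ with the following property. Over every field, $\reg B=r$ if the solution graph of $\varphi$ has more than one component, and $\reg B<r$ otherwise.
\end{prop}

\noindent
\textbf{Proof}. We may assume that no clause is empty or contains a variable twice. Let $\varphi$ have $\nu$ variables and put $N=2\nu$. Let $\psi$ be the conjunction of two copies of $\varphi$, one in the variables $1,\ldots,\nu$ and one in the variables $\nu+1,\ldots,N$. Put
$$
E_i=\{i\}\times\{0,1,*\},\qquad E=E_1\sqcup\cdots\sqcup E_N.
$$
We identify a word $u\in\{0,1,*\}^N$ with the subset $\{(i,u_i)\mid1\le i\le N\}$ of $E$. We identify a clause $C$ of $\psi$ with the set of those $(i,a)$ for which giving the value $a$ to the variable $i$ makes $C$ true. Take the following lists.
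\begin{itemize}
\item[(a)] For each $i$, three copies of the list of all two-element subsets of $E_i$.
\item[(b)] For each clause $C$, the list of the singletons $\{(i,1-a)\}$ with $(i,a)\in C$.
\item[(c)] For each $i$, the list consisting of $\{(i,*)\}$ and of the sets $C\setminus E_i$, where $C$ runs over the clauses meeting $E_i$.
\item[(d)] One list consisting of all sets $\{(i,a),(i+\nu,1-a)\}$ with $1\le i\le\nu$ and $a\in\{0,1\}$.
\end{itemize}
Let $m$ be the number of lists, let $B$ be their bipartite graph, and put $r=m+N$. Let $\Delta$ be the intersection of the $m$ complexes.
\medskip

\emph{Step 1: $\reg B\le r$, with equality if and only if $H_N(\Delta)\ne0$.}

A list of type (a), and so each of its sublists, allows at most one element of $E_i$ in a face. Consider a selection which omits $\mu$ lists. At most $\mu/3$ indices $i$ lose all three copies. So the faces of its complex have at most $N+2\mu/3$ elements, and its value is at most
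$$
(m-\mu)+N+2\mu/3=r-\mu/3.
$$
If the value is $r$, then $\mu=0$ and a subcomplex of $\Delta$ has a nonzero cycle of degree $N$. Since $\Delta$ has no face with more than $N$ elements, it follows that $H_N(\Delta)\ne0$. Conversely, if $H_N(\Delta)\ne0$, then the selection which keeps everything has value $r$. Now apply Lemma \ref{gadget}.
\medskip

\emph{Step 2: the cycles of degree $N$.}

The $N$-element faces allowed by (a) are exactly the words. Orient each word by the order of the indices. A chain $\sum_uf(u)u$ is a cycle if and only if $f$ sums to zero on every triple of words which agree outside one position. Such an $f$ is determined by its restriction $g$ to $\{0,1\}^N$, which can be arbitrary. Explicitly,
\begin{equation}\label{stars}
f(u)=(-1)^{\#\{i\mid u_i=*\}}\sum_vg(v),
\end{equation}
where $v$ runs over the \emph{completions} of $u$, obtained by replacing each $*$ with $0$ or $1$. The space $H_N(\Delta)$ consists of those $f$ which vanish on all words excluded by (b), (c) and (d). A word is excluded by a list exactly when it meets every member of the list.

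The list (b) of $C$ excludes $u$ when $u$ makes every literal of $C$ false. All completions of such a word do the same. So, by (\ref{stars}), the lists (b) say precisely that $g$ is supported on the solutions of $\psi$. Assume this from now on.

The list (c) of $i$ excludes $u$ when $u_i=*$ and every clause meeting $E_i$ is made true by $u$ at another position. Let $v$ and $v'$ be solutions which differ only at $i$. The word obtained from them by putting $*$ at position $i$ is excluded, so the lists (c) force
\begin{equation}\label{alt}
g(v)+g(v')=0\quad\mbox{for all adjacent solutions }v,v'.
\end{equation}
Conversely, assume (\ref{alt}), and let $u$ be excluded by the list (c) of $i$. Its completions come in pairs $v,v'$ differing only at $i$. Both members of a pair satisfy all clauses meeting $E_i$, so either both are solutions or neither is. Each pair contributes zero to (\ref{stars}), and $f(u)=0$. Thus the lists (c) say precisely (\ref{alt}).

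Finally, a word meets both $\{(i,0),(i+\nu,1)\}$ and $\{(i,1),(i+\nu,0)\}$ exactly when $u_i=u_{i+\nu}\in\{0,1\}$. So (d) says that $g(x,x)=0$ for all $x\in\{0,1\}^\nu$.
\medskip

\emph{Step 3: conclusion.}

Condition (\ref{alt}) says that $(-1)^{v_1+\cdots+v_N}g(v)$ is constant on each component of the solution graph of $\psi$. These components are the products $K\times K'$, where $K$ and $K'$ are components of the solution graph of $\varphi$. Condition (d) kills exactly those with $K=K'$. Hence, if the solution graph of $\varphi$ has $c$ components,
$$
\dim_\K H_N(\Delta)=c^2-c.
$$
Together with Step 1 this completes the proof. \owari

\noindent
\textbf{Proof of the hardness in Theorem \ref{main} (2)}. Let $B$ and $r$ be as in Proposition \ref{reduction}, and let $G$ be obtained by making the two sides of $B$ cliques. By Proposition \ref{cliques}, $\pd\A_G\le r-2$ if and only if the solution graph of $\varphi$ has at most one component. Since PSPACE is closed under complement, Theorem \ref{conn} applies. \owari

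Corollary \ref{cert} follows at once, because its hypothesis would put this PSPACE-hard problem in NP.
\medskip

\noindent
\textbf{Proof of Theorem \ref{main} (3)}. Consider an instance of partitioned subgraph isomorphism in which $\Gamma$ has $N$ vertices and $m$ edges. We may assume that $\Gamma$ has no isolated vertex, so that $N\le2m$. We may also assume that there is an edge between $X_i$ and $X_j$ for each edge $ij$ of $\Gamma$.

Put $E_i=X_i\times\{+,-\}$ and $E=\bigsqcup_iE_i$. For each edge $ij$ of $\Gamma$, take the list of all sets
$$
(E_i\cup E_j)\setminus\{(a,\varepsilon),(b,\delta)\},
$$
where $a\in X_i$ and $b\in X_j$ are adjacent and $\varepsilon,\delta$ are arbitrary signs. Let $B$ and $G$ be the graphs of these $m$ lists, and let $\Delta$ be the intersection of their complexes.

A face of $\Delta$ has at most one element in each $E_i$. The faces with $N$ elements are the solutions, equipped with arbitrary signs. The $2^N$ signings of one solution are the facets of the boundary of a cross-polytope. Hence $H_N(\Delta)\ne0$ if and only if a solution exists.

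Now take any selection. Suppose that $U$ contains an element of some $E_i$ such that no selected edge is incident to $i$. Then the complex of the selection is a cone over this element, or it has no members, and the value is $-\infty$. Otherwise all its faces have at most $N$ elements, and the value is at most $|I|+N$. As in Step 1 above, $\reg B\le m+N$, with equality exactly when a solution exists.

By Proposition \ref{cliques}, there is no solution if and only if $\pd\A_G\le k$, where $k=m+N-2\le3m$. The graph $G$ has polynomial size. So an algorithm with running time $f(k)s^{o(k/\log k)}$ would contradict Theorem \ref{marx}. \owari

\section{Applications, variants and examples}

\subsection{One step of the addition theorem}
\mbox{}\medskip

\noindent
\textbf{Proof of Theorem \ref{step}}. Let $B$ and $r$ be as in Proposition \ref{reduction}, and let $L$ and $R$ be the sides of $B$. Take two new vertices $a$ and $b$. Let $G'$ be obtained from $B$ by making $L\cup\{a\}$ and $R\cup\{b\}$ cliques. Let $G$ be $G'$ together with the edge $ab$, and let $G''$ be obtained from $G$ by contracting $ab$ to a vertex $c$. Then $G''$ is the union of the cliques $L\cup\{c\}$ and $R\cup\{c\}$ and the edges of $B$.

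An isolated vertex turns an independence complex into a cone, and a disjoint edge suspends it. So isolated vertices do not change the regularity of a graph, and a disjoint edge raises it by one. Proposition \ref{cliques} gives
$$
\pd\A_{G'}=\pd\A_{G''}=\reg B-1,\qquad\pd\A_G=\reg B.
$$

The Euler restriction $D(\A_G)\to D(\A_{G''})$ is surjective. Indeed, by (\ref{pairs}) an element of $D(\A_{G''})$ comes from a pair $(g+y_cq,\ g)$ with $q\in J(B)$. Lift $g$ and $q$ to polynomials $\tilde g$ and $\tilde q\in J(B)$ in the variables of $G$. Since $y_a\tilde q\in J(B)\cap(y_a,y_b)$, the pair $(\tilde g+y_a\tilde q,\ \tilde g)$ defines a preimage in $D(\A_G)$.

Let $M$ be the graph consisting of two cliques of size $r$ joined by a perfect matching. Then $\pd\A_M=r-1$, again by Proposition \ref{cliques}. Put
$$
\A=\A_G\times\A_M,\qquad H=\{x_a=x_b\},\qquad k=r-1.
$$
This is the graphic arrangement of a disjoint union. The logarithmic module of a product is the direct sum of the extensions of the two logarithmic modules \cite[Proposition 4.14]{OT}. So $\rho^H$ is surjective, and the projective dimension of a product is the larger of those of its factors. As $\reg B\le r$, we get
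$$
\pd\A'=\pd\A^H=k,\qquad\pd\A=\max\{\reg B,\ k\}.
$$
The last number is $k+1$ if the solution graph of $\varphi$ has more than one component, and $k$ otherwise. \owari

\subsection{Local freeness}
\mbox{}\medskip

\noindent
\textbf{Proof of Theorem \ref{local}}. A nonzero flat with a non-free localization can be specified by a subset of $\A$. It can be checked in polynomial time by Theorem \ref{main} (1) with $k=0$. So the problem is in coNP.

For hardness we use the NP-complete subset sum problem \cite{GJ}. Given positive integers $a_1,\ldots,a_N,b$ with $N\ge3$, it asks whether $b$ is the sum of some of the $a_i$. In $\Q^{N+1}$, let $\A'$ be defined by
$$
z\prod_{i=1}^Nx_i(x_i-a_iz)=0.
$$
By Saito's criterion \cite[Theorem 4.19]{OT} it is free. A basis is formed by the Euler derivation and the fields $x_i(x_i-a_iz)\partial_{x_i}$. Let $H$ be the hyperplane $x_1+\cdots+x_N=bz$, and put $\A=\A'\cup\{H\}$.

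For a point $p\ne0$, let $\A_p$ be the set of hyperplanes through $p$. The arrangement $\A'_p$ is free, being a localization of a free arrangement. So $\A_p$ is free if $p\notin H$. Let $p\in H$, and suppose that $x_i(x_i-a_iz)$ does not vanish at $p$ for some $i$. Then $H$ is the only member of $\A_p$ whose equation involves $x_i$. So $H$ splits off as a direct factor, and $\A_p$ is again free.

In the remaining case $p\in H$ and $x_i\in\{0,a_iz\}$ at $p$ for all $i$. Then $z\ne0$ at $p$, so such a point exists exactly when the subset sum instance has a solution. For this point, $\A_p$ consists of $N+1$ hyperplanes with a unique linear relation, and the relation involves all of them. Thus $C_V(\A_p)\simeq S/(\alpha_K\mid K\in\A_p)$ has projective dimension $N$, and $\pd\A_p=N-2>0$ by (\ref{syz}). Hence $\A$ is locally free if and only if the instance has no solution. \owari

\subsection{An example}

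The graphs of Proposition \ref{reduction} give the same answer over all fields. Other lists do not, in line with Katzman's examples of edge ideals \cite{K}.

\begin{example}
Let $E$ be the vertex set of the six-vertex triangulation of the real projective plane. Take a single list, consisting of the complements of the ten triangles. The graph $G$ of this list has $17$ vertices.

A selection with $I=\emptyset$ has value at most $0$. A selection with $I=\{1\}$ has value $1+h(\Sigma)$ for a subcomplex $\Sigma$ of the triangulation. Omitting one triangle leaves a M\"{o}bius band, which gives the value $3$. The value $4$ needs a two-dimensional cycle, and one exists only in characteristic two. By Lemma \ref{gadget} and Proposition \ref{cliques}, $\pd\A_G=3$ in characteristic two, and $\pd\A_G=2$ otherwise.
\end{example}

\section{Further problems}

Terao's conjecture in characteristic zero remains the central question. Theorem \ref{main} (1) shows that the freeness of a candidate over $\Q$ can be tested quickly in any rank, but it does not help to find one. The following problems are closer to our results.

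\begin{problem}
(1) How hard is it to decide whether $\pd\A$ has its largest possible value $\ell-2$, or whether $\A$ satisfies the condition NMPD of \cite{A}? The arrangements in \S4 are far from this value.

\noindent
(2) Can the factor $\log k$ be removed from Theorem \ref{main} (3)?

\noindent
(3) Does computing $\pd\A$ remain PSPACE-hard when $\A$ is a restriction of a free arrangement to a hyperplane, or a free arrangement with one hyperplane added?
\end{problem}

\end{document}
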